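# Joint Numerical Range and Optimal Quantum Error Correction Codes for Non-unitary Noise Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every channel with two Kraus operators on an $n$-level system, $n\neq 9$, has an exact quantum error correction code of dimension $\lceil n/4\rceil$. No larger dimension can be guaranteed, and no block structure is assumed. For any number of Kraus operators, suppose that their products span a $d$-dimensional space of symmetric matrices. The optimal guarantee is then $\lceil n/d\rceil$, for all $n$ and $d$, which proves Weaver's quantum Turán conjecture for such spaces. For unrestricted noise we improve the best known existence bound for every $d\geq4$ and every code dimension $k\ge3$.

## 1 Introduction

Quantum information survives a noise process if it is stored in a subspace satisfying the Knill–Laflamme conditions [2]. These conditions ask that several matrices compress to scalars simultaneously. For non-unitary noise the matrices need not commute, so their spectra do not decide the problem. Lipka-Bartosik and Życzkowski [1] treated two block-diagonal Kraus operators of order four. They obtain a qubit code whenever two nuclear numerical ranges intersect, and they propose extending the method to larger systems and more general noise.

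We ask how large a code must exist. Let $d$ be the dimension of the span of the Kraus products, and let $N(d,k)$ be the number of levels that guarantees a code of dimension $k$. Knill, Laflamme and Viola [3] used Tverberg's theorem to obtain a bound of order $d^2k$, which was refined in [6, 7]. Weaver [7] made a conjecture equivalent to

$$N(d,k)=d(k-1)+1. \tag{1}$$

This threshold is known for commuting matrices [3, 7] and for $d\le 3$ [4, 5]. Recently Zhang [8] proved $N(d,k)\le dk-1$, a result we quote as stated in [9], and Liu [9] proved (1) for $k=2$.

The aim of this paper is to obtain sharp thresholds for larger codes. The table lists sufficient numbers of levels.

| Noise model | Earlier bound [8] | This work |
|---|---|---|
| $d=4$ (two Kraus operators), $k\ge4$ | $4k-1$ | $4k-3$, optimal |
| Real symmetric matrices, any $d,k$ | $dk-1$ | $d(k-1)+1$, optimal |
| Arbitrary, $d\ge3$ | $dk-1$ | $dk-\max\{2,\lfloor\sqrt{d-1}\rfloor\}$ |
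| Arbitrary, $k=3$ | $3d-1$ | $\lfloor 5d/2\rfloor+1$ |

Like [8, 9], we minimize the non-scalar part of the compressions and add up second variations. The quaternionic variations are due to Liu. Second-order arguments for quadratic maps are older [11], and equivariant topology was applied to simultaneous round sections in [12]. The main new ingredients are variations built from Clifford matrices and an analysis of the linear relations that hold at a minimizer.

Sect. 2 formulates the compression problem and recalls the lower bound. Sect. 3 develops the variational tools, and Sect. 4 contains the main theorems. Sect. 5 applies them to two classes of channels. Two proofs are deferred to the appendices.

## 2 Quantum Error Correction

### 2.1 Kraus operators and scalar compressions

Consider a channel $\rho\mapsto\sum_{a=1}^r A_a\rho A_a^\dagger$ with input space $\mathbb C^n$ and any output space. Put $T_{ab}=A_a^\dagger A_b$, so that $\sum_aT_{aa}=I$. A *frame* is a matrix $V\in\mathbb C^{n\times k}$ with $V^\dagger V=I$. Its range is a code exactly when every $V^\dagger T_{ab}V$ is *scalar*, that is, a multiple of the identity [2].

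The span of the $T_{ab}$ has a Hermitian basis $H_0=I,H_1,\dots,H_m$. Throughout, $d=m+1$, so $d\le r^2$. The code conditions become

$$V^\dagger H_jV=\lambda_jI,\qquad j=1,\dots,m. \tag{2}$$

**Definition 2.1.** $N(d,k)$ is the least $n$ such that (2) has a solution for all Hermitian $H_1,\dots,H_m$ of order $n$. The number $N_{\mathbb R}(d,k)$ is defined in the same way for real symmetric $H_j$ and real $V$.

The $H_j$ need not be independent here. By compression, solutions also exist for every larger $n$.

### 2.2 Noise models without large codes

The following obstruction is from [7]. Let $Q_1,\dots,Q_d$ be diagonal projections of rank at most $k-1$ with sum $I$. If $V^\dagger Q_iV$ is scalar, it vanishes, because its rank is less than $k$. This cannot hold for all $i$. Hence

$$N(d,k)\ge d(k-1)+1,\qquad N_{\mathbb R}(d,k)\ge d(k-1)+1. \tag{3}$$

For $d=r^2$ the obstruction is realized by $r$ diagonal Kraus operators, as in the four-level example of [9]. Choose unit vectors $v_1,\dots,v_d\in\mathbb C^r$ whose projectors are linearly independent, and set $A_a=\sum_i(v_i)_aQ_i$. Then $\sum_aT_{aa}=I$, and the $T_{ab}$ span the same space as the $Q_i$.

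## 3 Mathematical Tools

We write $\|\cdot\|$ for the Frobenius norm and $Y^\circ=Y-\frac1k(\operatorname{Tr}Y)I$ for the traceless part of a matrix of order $k$.

### 3.1 Joint higher order numerical range

The tuples $(\lambda_1,\dots,\lambda_m)$ occurring in (2) form the joint rank-$k$ numerical range $\Lambda_k(H_1,\dots,H_m)$ [6]. Our task is to show that this set is not empty. We use one known property.

**(P)** For three Hermitian matrices of order at least three, $\Lambda_1(H_1,H_2,H_3)$ is convex [10].

### 3.2 Defect of a frame

For a frame $V$ put

$$X_j=(V^\dagger H_jV)^\circ,\qquad B_j=(I-VV^\dagger)H_jV,\qquad f(V)=\sum_{j=1}^m\|X_j\|^2 .$$

The *defect* $f$ attains its minimum and vanishes exactly on codes. Let $E\subseteq\mathbb C^k$ be the sum of the ranges of the $X_j$, let $q=\dim E$, and let $\Pi$ be the projection onto $E$. Operators on $E$ or $E^\perp$ are extended by zero. Define

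$$\mathcal N=\Big\{y\in(\mathbb C^k)^m:\sum_jB_jy_j=0\Big\},\qquad \mathcal N_0=\{(X_1x,\dots,X_mx):x\in E\}.$$

Since $E^\perp$ is the common kernel of the $X_j$, we have $\dim\mathcal N_0=q$.

**Definition 3.1.** A tuple $(M_1,\dots,M_m)$ of matrices of order $k$ is *admissible* if every $M_j+M_j^\dagger$ is scalar and

$$\sum_jy_j^\dagger M_j=0\quad\text{for all }y\in\mathcal N. \tag{4}$$

A *descent family* is a finite family of admissible tuples $M^i$ such that

$$\sum_iM^i_aX_j(M^i_b)^\dagger=0\quad\text{for all }a,b,j, \tag{5}$$

while at least one product $M_a^iX_j$ is nonzero.

Restricted to $\mathcal N_0$, condition (4) reads $\sum_jX_jM_j=0$.

**Lemma 1.** *A frame is critical for $f$ if and only if $\sum_jB_jX_j=0$. If $V$ minimizes $f$ and $f(V)>0$, then:*

- **(D1)** *$\mathcal N_0\subseteq\mathcal N$ and $q\ge2$;*
- **(D2)** *$\dim\mathcal N=dk-n$;*
- **(D3)** *there is no descent family.*

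*Proof.* Subtracting scalars from the $H_j$ changes neither $f$ nor the $B_j$, so assume $V^\dagger H_jV=X_j$. For $W\in\mathbb C^{n\times k}$ with $V^\dagger W=0$, consider the frames $V_t=(V+tW)(I+t^2W^\dagger W)^{-1/2}$. With $M_j=B_j^\dagger W$,

$$V_t^\dagger H_jV_t=X_j+t(M_j+M_j^\dagger)+t^2\Big(W^\dagger H_jW-\tfrac12\{W^\dagger W,X_j\}\Big)+O(t^3).$$

The derivative of $f(V_t)$ at zero is $4\operatorname{Re}\operatorname{Tr}(W^\dagger\sum_jB_jX_j)$. Since also $f(VU)=f(V)$ for unitary $U$, the first claim follows. It gives $\mathcal N_0\subseteq\mathcal N$. A nonzero traceless Hermitian matrix has rank at least two, so (D1) holds.

If every $M_j+M_j^\dagger$ is scalar, nonnegativity of the $t^2$ coefficient of $f(V_t)$ says that

$$\sum_j\operatorname{Tr}(H_jWX_jW^\dagger)\ \ge\ \sum_j\|WX_j\|^2. \tag{6}$$

Suppose that $V^\dagger w=0$ and $B_j^\dagger w=0$ for all $j$. Add (6) over $W=we_i^\dagger$, $i=1,\dots,k$. The left sides sum to zero because $\operatorname{Tr}X_j=0$, and the right sides sum to $\|w\|^2f(V)$. Hence $w=0$.

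The map $w\mapsto(B_j^\dagger w)_j$ is therefore an isomorphism from $(\operatorname{ran}V)^\perp$ onto $\mathcal N^\perp$. This gives $\dim\mathcal N=mk-(n-k)$, which is (D2).

Let $L$ be the inverse isomorphism. Stack an admissible tuple into an $mk\times k$ matrix $\mathbf M$. By (4) its columns lie in $\mathcal N^\perp$, so $W=L\mathbf M$ satisfies $B_j^\dagger W=M_j$. Now add (6) over a descent family. The left sides sum to zero by (5), and the right sides have a positive sum. This proves (D3). ∎

When $q=2$ we use the quaternions, following [9]. Let $\mathcal G=\{\Pi,i\sigma_x,i\sigma_y,i\sigma_z\}$, with the Pauli matrices acting on $E$, and let $\mathbb H$ be the real span of $\mathcal G$. This is a division algebra containing every $iX_j$. For $h\in\mathbb H$ put $\tau(h)=\frac12\operatorname{Tr}h\in\mathbb R$. Then $h+h^\dagger=2\tau(h)\Pi$, and $\sum_{g\in\mathcal G}gX_jg^\dagger=0$. These facts give the following rule.

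**(Q)** Let $0\ne(h_1,\dots,h_m)\in\mathbb H^m$. Suppose that for each $g\in\mathcal G$ there is an admissible tuple $M^g_j=h_jg+R_j^g$, with $R_j^g$ acting on $E^\perp$. Then these four tuples form a descent family.

One configuration requires separate treatment.

**Definition 3.2.** Let $m=3$ and $n=4k-3$. A critical frame is *exceptional* if $q=2$, $\dim\mathcal N=3$, and a vector $y\in\mathcal N\setminus\mathcal N_0$ satisfies

$$(I-\Pi)y_j=a_ju,\qquad j=1,2,3,$$

for some nonzero $a\in\mathbb R^3$ and nonzero $u\in E^\perp$.

The condition does not depend on the choice of $y$. The next lemma is proved in Appendix B.

**Lemma 2.** *The triples $(H_1,H_2,H_3)$ for which $f$ has a non-exceptional minimizer are dense among Hermitian triples of order $4k-3$.*

### 3.3 Clifford frames

Fix real symmetric matrices $\gamma_1,\dots,\gamma_k$ of order $p$ with $\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}I$. For instance, take $p=2^k$ and $\gamma_a=\sigma_z^{\otimes(a-1)}\otimes\sigma_x\otimes I_2^{\otimes(k-a)}$. For $x\in\mathbb R^p$ put

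$$G(x)=[\gamma_1x,\dots,\gamma_kx]\in\mathbb R^{p\times k}.$$

These classical Hurwitz–Radon frames have two properties.

- **(C1)** $G(x)^TG(x')+G(x')^TG(x)=2\langle x,x'\rangle I$. In particular, $G$ is injective.
- **(C2)** $\sum_{i=1}^pG(e_i)^TYG(e_i)=(\operatorname{Tr}Y)I$ for every real symmetric $Y$.

The $(a,b)$ entry in (C1) is $x^T(\gamma_a\gamma_b+\gamma_b\gamma_a)x'$. In (C2) it is $\operatorname{Tr}(Y\gamma_b\gamma_a)$, and $\gamma_b\gamma_a$ is antisymmetric for $a\ne b$. The two properties yield the following theorem, proved in Appendix A.

**Theorem 1.** *Let $S_1,\dots,S_d$ be real symmetric matrices of order $n$. On the unit sphere of $\mathbb R^{n\times k}$ define*

$$F(V)=\sum_{j=1}^d\|(V^TS_jV)^\circ\|^2.$$

*At every critical point with $F>0$, the Hessian of $F$ has at least $n-d(k-1)$ negative eigenvalues.*

## 4 Determination of code subspaces

### 4.1 Real symmetric matrices

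**Theorem 2.** *For all $d,k\ge1$, one has $N_{\mathbb R}(d,k)=d(k-1)+1$.*

*Proof.* Let $n>d(k-1)$ and apply Theorem 1 to $I,H_1,\dots,H_m$. The Hessian at a minimum has no negative eigenvalue, so $F(V)=0$ for some $V$ of norm one. Then $V^TV=I/k$, and $\sqrt k\,V$ solves (2). The lower bound is (3). ∎

Thus (1) holds for every noise model whose Kraus products are symmetric matrices in some orthonormal basis. The $H_j$ need not commute. By Sect. 2.2, allowing complex codes does not lower this threshold.

### 4.2 Arbitrary Hermitian matrices

**Theorem 3.** *Let $d\ge3$ and $k\ge2$. Then $N(d,k)\le dk-\kappa$ for*

$$\kappa=\max\{2,\lfloor\sqrt{d-1}\rfloor\}.$$

*If $d>k^2$, one may also take $\kappa=\lfloor(d-1+k^2)/(2k)\rfloor$.*

*Proof.* Put $n=dk-\kappa$. In each case $\kappa\le m$, so $n\ge k$. Suppose that a minimizer has positive defect. By Lemma 1, $\dim\mathcal N=\kappa$ and $2\le q\le\min\{k,\kappa\}$. We construct a descent family.

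First let $\kappa=2$. Then $q=2$ and $\mathcal N=\mathcal N_0$. The equation $\sum_j(iX_j)h_j=0$ imposes four real conditions on $\mathbb H^m$, so it has a nonzero solution. The tuples

$$M_j^g=h_jg+\tau(h_jg)(I-\Pi)$$

are admissible, and (Q) applies.

For the other values of $\kappa$ we have

$$q(2\kappa-q)\le m. \tag{7}$$

Indeed, for $\kappa=\lfloor\sqrt m\rfloor$ the left side is at most $\kappa^2$. For the last value we have $q\le k\le\kappa$, so it is at most $k(2\kappa-k)\le m$.

We seek a nonzero $a\in\mathbb R^m$ with $\Pi\sum_ja_jy_j=0$ for all $y\in\mathcal N$. On $\mathcal N_0$ this means $\sum_ja_jX_j=0$, which is at most $q^2-1$ real conditions. Each of the other $\kappa-q$ basis vectors of $\mathcal N$ adds at most $2q$. The total is at most $q(2\kappa-q)-1$, so $a$ exists by (7).

Let $g_1,\dots,g_{q^2}$ be an orthonormal basis of the skew-Hermitian operators on $E$. The tuples $M_j^i=a_jg_i$ are admissible. The $g_i$ are also a complex orthonormal basis of all operators on $E$, so

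$$\sum_ig_iX_jg_i^\dagger=(\operatorname{Tr}X_j)\Pi=0,$$

and some $g_iX_j$ is nonzero. This is a descent family, contrary to (D3). ∎

For qutrits, Theorem 1 gives a much larger saving.

**Theorem 4.** *For every $d\ge1$, one has $N(d,3)\le\lfloor5d/2\rfloor+1$.*

*Proof.* Let $2n\ge5d+1$. Identify $\mathbb C^n$ with $\mathbb R^{2n}$ and apply Theorem 1 to the $d$ symmetric forms $\operatorname{Re}(v^\dagger H_jw)$, $0\le j\le m$. On the unit sphere $\Sigma$ of $\mathbb C^{n\times3}$ this gives

$$F(V)=\sum_{j=0}^m\|(\operatorname{Re}V^\dagger H_jV)^\circ\|^2,$$

with real parts taken entrywise. Every critical point with $F>0$ has index at least $2n-2d\ge3d+1$.

Let $\varepsilon>0$ be a regular value and put $Y=\{F\le\varepsilon\}$. A $C^2$-small perturbation supported away from $Y$ makes the critical points outside $Y$ nondegenerate and preserves the lower bound on their indices [13, §22]. Up to homotopy, $\Sigma$ is therefore obtained from $Y$ by attaching cells of dimension at least $3d+1$ [13, §3]. Since $\dim\Sigma=6n-1>3d$, the space $Y$ is nonempty and $(3d-1)$-connected.

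The group $\Gamma=\{\operatorname{diag}(\pm1,\pm1,\pm1)\}$ acts on $Y$ by right multiplication. It acts by conjugation on the $3d$-dimensional space of $d$-tuples of real antisymmetric matrices of order three. It fixes no point of $Y$ and no nonzero tuple. The map

$$J(V)=(\operatorname{Im}V^\dagger H_jV)_{j=0}^m$$

is equivariant.

Volovikov's lemma [14] states the following. If $(\mathbb Z_2)^s$ acts without fixed points on $Y$ and on $S^\ell$, and $\tilde H^i(Y;\mathbb Z_2)=0$ for $i\le\ell$, then there is no equivariant map $Y\to S^\ell$. Taking $\ell=3d-1$, we conclude that $J$ has a zero in $Y$.

Let $\varepsilon\to0$ through regular values. Compactness gives $V\in\Sigma$ with $F(V)=0$ and $J(V)=0$. All the matrices $V^\dagger H_jV$, including $V^\dagger V$, are then scalar, and $\sqrt3\,V$ solves (2). ∎

### 4.3 Three Hermitian matrices

This is the case arising from two Kraus operators. For $k=2$ the next result is Liu's [9].

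**Theorem 5.** *For every $k\ne3$, one has $N(4,k)=4k-3$. Moreover, $N(4,3)\in\{9,10\}$.*

*Proof.* The lower bounds are (3), and $N(4,3)\le10$ follows from Theorem 3. The case $k=1$ is trivial. Let $k=2$ or $k\ge4$, and put $n=4k-3$.

The minimum of $f$ depends continuously on $(H_1,H_2,H_3)$. By Lemma 2, it suffices to show that a non-exceptional minimizer has zero defect. Suppose that its defect is positive. Then $\dim\mathcal N=3$ and $q\in\{2,3\}$ by Lemma 1.

*Case $q=3$.* Here $\mathcal N=\mathcal N_0$ and $k\ge4$, so there is a unit vector $u\in E^\perp$. The $X_j$ are traceless on $E$, so zero lies in the convex hull of their joint numerical range on $E$. By (P), some unit vector $v\in E$ satisfies $v^\dagger X_jv=0$ for $j=1,2,3$.

The three vectors $X_jv$ lie in the two-dimensional space $E\cap v^\perp$. Choose $0\ne z\in\mathbb C^3$ with $\sum_jz_jX_jv=0$, and put

$$M_j=z_j\,vu^\dagger-\bar z_j\,uv^\dagger .$$

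These matrices are skew-Hermitian, and $\sum_jX_jM_j=0$ because $X_ju=0$. The tuple is therefore admissible. Furthermore,

$$M_aX_jM_b^\dagger=\bar z_az_b\,(v^\dagger X_jv)\,uu^\dagger=0 .$$

Since $0\neq v\in E$, some product $M_aX_j=-\bar z_a\,uv^\dagger X_j$ is nonzero. This single tuple is a descent family, contrary to (D3).

*Case $q=2$.* Write $\mathcal N=\mathcal N_0\oplus\mathbb Cy$ and put $u_j=(I-\Pi)y_j$. The equations

$$\sum_jX_jh_j=0,\qquad\sum_jy_j^\dagger h_j=0 \tag{8}$$

impose at most eight real conditions on the twelve-dimensional space $\mathbb H^3$. Fix a nonzero solution. For $g\in\mathcal G$ put $c_j=\tau(h_jg)$. We claim that there are skew-Hermitian operators $K_j$ on $E^\perp$ with

$$\sum_jK_ju_j=\sum_jc_ju_j. \tag{9}$$

If all $u_j$ vanish, take $K_j=0$. Otherwise, suppose that the real-linear map $(K_j)\mapsto\sum_jK_ju_j$ is not onto $E^\perp$. Then some nonzero $x\in E^\perp$ satisfies $\operatorname{Re}(x^\dagger Ku_j)=0$ for all $j$ and all skew-Hermitian $K$. Each $u_jx^\dagger$ is then Hermitian, so each $u_j$ is a real multiple of $x$. The frame would be exceptional, which proves the claim.

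Now set

$$M_j^g=h_jg+c_j(I-\Pi)+K_j .$$

Then $M_j^g+(M_j^g)^\dagger=2c_jI$. By (8) and (9),

$$\sum_jX_jM_j^g=0,\qquad \sum_jy_j^\dagger M_j^g=\Big(\sum_j(c_ju_j-K_ju_j)\Big)^\dagger=0 .$$

The four tuples are admissible. By (Q) they form a descent family, again contrary to (D3). ∎

## 5 Exemplary noise models

### 5.1 General channel of length two

**Corollary 1.** *Let $n\ne9$. Every channel on $\mathbb C^n$ with two Kraus operators has a code of dimension $\lceil n/4\rceil$. Some such channel, with diagonal Kraus operators, has no larger code.*

*Proof.* Here $d\le4$, and $k=\lceil n/4\rceil$ satisfies $n\ge4k-3$. If $k=3$, then $n\ge10$. Theorem 5 gives the code. For optimality, use Sect. 2.2 with four projections of rank at most $k$. ∎

For example, thirteen levels always suffice to protect two logical qubits, and twelve do not.

The corollary covers the block-diagonal model of [1] with any number $b$ of blocks of order two. A code of dimension $\lceil b/2\rceil$ always exists, and this guarantee is optimal within that model. In particular, for $b=2$ the nuclear numerical ranges used in [1] need not intersect.

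### 5.2 Measurements with real effects

Let $E_1,\dots,E_d$ be real positive semidefinite matrices of order $n$ with sum $I$. Consider a measurement that records its outcome in a register, with Kraus operators $A_a=|a\rangle\otimes\sqrt{E_a}$. Then $T_{ab}=\delta_{ab}E_a$, so Theorem 2 and Sect. 2.2 give the following.

**Corollary 2.** *Every such channel has a code of dimension $\lceil n/d\rceil$ spanned by real vectors. No larger dimension can be guaranteed.*

Thus no measurement with $d$ real effects is harder to correct than a projective one with $d$ outcomes of nearly equal rank.

## 6 Concluding remarks

We have determined the largest code dimension guaranteed for two Kraus operators, except on nine levels, where it is two or three. The proof stops there because the case $q=3$ of Theorem 5 needs a fourth logical direction.

For real symmetric matrices the threshold (1) is established for all $d$ and $k$. For complex Hermitian matrices with $d\ge5$ and $k\ge3$, Theorems 3 and 4 narrow the gap, but the conjecture remains open. The Clifford argument does not carry over directly, because (C2) fails for antisymmetric $Y$.

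## Appendix A

*Proof of Theorem 1.* Let $V$ be critical, with $\mu=F(V)>0$, and put $X_j=(V^TS_jV)^\circ$. The gradient of $F$ is $4\sum_jS_jVX_j$ and is parallel to $V$. Pairing it with $V$ gives

$$\sum_jS_jVX_j=\mu V. \tag{10}$$

Let $\mathcal T$ be the space of $W\in\mathbb R^{n\times k}$ for which every $V^TS_jW+W^TS_jV$ is scalar. For $W\in\mathcal T$, Eq. (10) gives

$$\mu\operatorname{Tr}(V^TW)=\sum_j\operatorname{Tr}(X_jV^TS_jW)=0,$$

since $X_j$ is symmetric and traceless. Hence $\mathcal T$ is tangent to the sphere, and

$$F\Big(\frac{V+tW}{\|V+tW\|}\Big)=\frac{\sum_j\|X_j+t^2(W^TS_jW)^\circ\|^2}{(1+t^2\|W\|^2)^2}=\mu+2t^2\beta(W)+O(t^4),$$

where

$$\beta(W)=\sum_j\operatorname{Tr}(X_jW^TS_jW)-\mu\|W\|^2 .$$

The Hessian restricted to $\mathcal T$ is thus $4\beta$.

Define

$$\mathcal K=\{Z\in\mathbb R^{n\times p}:Z^TS_jV\in G(\mathbb R^p)\text{ for }j=1,\dots,d\}.$$

The subspace $G(\mathbb R^p)$ has codimension $p(k-1)$ in $\mathbb R^{p\times k}$. Therefore

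$$\dim\mathcal K\ge p\,\big(n-d(k-1)\big). \tag{11}$$

Take $Z\in\mathcal K$, write $Z^TS_jV=G(x_j)$, and put $W_i=ZG(e_i)$ for $i=1,\dots,p$. Then $V^TS_jW_i=G(x_j)^TG(e_i)$, so $W_i\in\mathcal T$ by (C1). By (C2), each sum $\sum_iW_i^TS_jW_i$ is scalar, and hence orthogonal to $X_j$. Also by (C2), $\sum_i\|W_i\|^2=k\|Z\|^2$. It follows that

$$\sum_{i=1}^p\beta(W_i)=-\mu k\|Z\|^2. \tag{12}$$

Let $\nu$ be the number of negative eigenvalues of $\beta$ on $\mathcal T$. There is a subspace $\mathcal T_+\subseteq\mathcal T$ of codimension $\nu$ on which $\beta\ge0$. Requiring $ZG(e_i)\in\mathcal T_+$ for all $i$ imposes at most $p\nu$ linear conditions on $Z\in\mathcal K$. By (12), these conditions force $Z=0$. Hence $\dim\mathcal K\le p\nu$, and (11) gives $\nu\ge n-d(k-1)$. ∎

## Appendix B

*Proof of Lemma 2.* Exceptional frames require $k\ge3$, so assume this. Let $\mathcal A$ be the space of Hermitian triples. Let $\mathcal C$ be the set of pairs $(H,V)$ such that $V$ is a critical frame for $H$ with $q=2$. Let $\mathcal B\subseteq\mathcal C$ consist of the exceptional pairs. Both sets are semialgebraic.

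*The set $\mathcal C$ is a manifold.* Locally, complete $V$ smoothly to a unitary matrix. In that basis

$$H_j=\begin{pmatrix}\lambda_jI+X_j&B_j^\dagger\\B_j&C_j\end{pmatrix},$$

so $(V,\lambda,X,B,C)$ are independent coordinates for $(H,V)$. The triples $X$ with $q=2$ form a manifold: one chooses a plane $E$ and a nonzero triple of traceless Hermitian operators on it.

Regard $B$ as the map $y\mapsto\sum_jB_jy_j$. By Lemma 1, criticality means that $B$ vanishes on the two-dimensional space $\mathcal N_0$. This is a linear condition of constant rank. Hence $\mathcal C$ is a smooth manifold of pure dimension.

*The set $\mathcal B$ has smaller dimension.* Take an exceptional pair, with $\mathcal N=\mathcal N_0\oplus\mathbb Cy$. Arbitrarily close to $y$ there is a vector $y'$ with

$$\operatorname{Im}\big(y_1'^{\,\dagger}(I-\Pi)y_2'\big)\ne0 .$$

Choose an automorphism $R$ of $(\mathbb C^k)^3$, close to the identity, that fixes $\mathcal N_0$ pointwise and sends $y'$ to $y$. Replacing $B$ by $BR$ gives a nearby point of $\mathcal C$ with $\mathcal N=\mathcal N_0\oplus\mathbb Cy'$. That point is not exceptional.

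Thus $\mathcal B$ has empty interior in $\mathcal C$. Being semialgebraic, it is a finite union of smooth manifolds of dimension less than $\dim\mathcal C$ [15, Ch. 2].

*Choice of the triple.* By Sard's theorem, a dense set of $H\in\mathcal A$ consists of regular values of the projection $\mathcal C\to\mathcal A$ and of its restrictions to these finitely many manifolds. Fix such an $H$, and suppose that $f$ has an exceptional minimizer $V$.

The fibre $\mathcal C_H$ is a manifold of dimension $\dim\mathcal C-\dim\mathcal A$ containing $V$. The fibre $\mathcal B_H$ is a finite union of manifolds of smaller dimension. Hence the component of $\mathcal C_H$ through $V$ contains a non-exceptional frame $V'$.

Every point of $\mathcal C_H$ is critical for $f$, so $f$ is constant on this component. Therefore $V'$ is also a minimizer. ∎
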